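# Smooth center-vortex flux sheets as exact solutions of the SU(N) Euclidean Yang-Mills theory

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give an exact formula for smooth chromo-field flux sheets in the four-dimensional SU(N) Euclidean Yang-Mills theory. The sheets are self-dual, and they are periodic in two directions up to an 't Hooft twist. They are center vortices carrying topological charge of magnitude $1/N$ per cell. Explicit descriptions of such solutions have been limited to numerical profiles, to one two-dimensional slice for SU(2), and to an Abelian far-field approximation for very unequal periods. Our formula holds for every $N$, every twist coprime to $N$, and every ratio of the two periods. It expresses the gauge field through a series with explicit terms, which we prove to converge geometrically at every point off the central plane of the sheet. The field extends smoothly across that plane. We derive the exact amplitude of the exponential tail, the circular Wilson loop at every radius, and the action per unit area.

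## I. INTRODUCTION AND A SUMMARY OF THE RESULTS

Center vortices are among the main candidates for the gauge field configurations behind quark confinement. A center vortex is a sheet of chromo-field flux that multiplies a large Wilson loop linked with it by an element of the center of the gauge group. In this article, we construct such sheets explicitly as smooth solutions of the Euclidean equations of motion.

Matsuoka [1] proposed two sets of classical flux sheets with exponentially decaying chromo-fields and suggested that lattice simulations may detect them as center vortices. Those solutions were computed only far from the core, and they diverge at the core, so that their action requires a lattice regulator. In Sec.II.C, we will see that the divergence is forced by their translation invariance along the sheet.

Smooth sheets become possible when the field is only periodic along the sheet, with an 't Hooft twist [2]. González-Arroyo and Montero found self-dual solutions of this kind numerically [3], and Tanizaki and Ünsal based a semiclassical theory of confinement on them [4]. The Nahm transform relates doubly periodic instantons to data on a dual torus. The work of Jardim [5] and, in general form, of Mochizuki [6] gives existence theorems in this way, but no formula for the field.

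To obtain the field, one must solve a Weyl equation on a torus threaded by Aharonov-Bohm fluxes. Ford and Pawlowski [7] solved it for SU(2) on the central plane of the sheet and left the extension off that plane open. For very unequal periods, the far field is described by an Abelian chain of monopoles [8]. The closest result is the recent one of Hayashi and Tanizaki [9]. They reduce the SU(N) problem to a Green's function on the dual torus, assuming a scaling ansatz for its ultraviolet divergences, and evaluate it in the far field for very unequal periods.

We solve the Weyl equation without any approximation. Let $N\ge2$, let $0<q<N$ be coprime to $N$, and let $L_3$ and $L_4$ be arbitrary periods along the $x_3$ and $x_4$ axes. Let $r$ be the distance from the $x_3$-$x_4$ plane. Our results are as follows.

(1) Eqs.(3.1)–(3.8) define a gauge field by a series that converges for every $r>0$. After a gauge transformation, this field is a smooth self-dual SU(N) solution on all of $\mathbb R^4$. It has twist $p$, where $pq\equiv1 \pmod N$.

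(2) The chromo-fields are squeezed into a sheet of thickness $\lambda=N\max(L_3,L_4)/2\pi$. The action density obeys

$$L_E=\frac{4n_0N\sin^2(\pi q/N)}{\pi g^2\lambda^3}\,\frac{e^{-2r/\lambda}}{r}\,\bigl[1+O(1/r)\bigr],\tag{1.1}$$

where $n_0=2$ if $L_3=L_4$ and $n_0=1$ otherwise. The exponent is the one expected from the perturbative gap [9]. The amplitude is exact for every ratio of the periods.

(3) The Wilson loop around the sheet is given at every radius by Eq.(3.35). It tends to $e^{-2\pi iq/N}$, so that the sheet is a center vortex.

(4) The action per unit area is finite without a regulator,

$$\sigma=\frac{8\pi^2}{g^2NL_3L_4},\tag{1.2}$$

and no compactly supported deformation lowers the action.

The main new result is the convergent formula in (1). Results (3) and (4) show that it has the center phase and the action known from the numerical solutions.

Several ingredients come from earlier work. The dual data are those of [7] for $N=2$ and of [9] for general $N$. The use of local expansion coefficients of massive Dirac wave functions goes back to Sato, Miwa and Jimbo [10]. The Dirac equation on a cylinder with one branch point was solved by Lisovyy [11], and we rederive the form that we need. Expansions in repeated scattering from Aharonov-Bohm fluxes were used by Šťovíček [12]. Ford and Pawlowski [7] suggested viewing the solution as an infinite-charge version of the axially symmetric calorons of [13].

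Sec.II fixes our conventions. Sec.III.A states the solution, and Secs.III.B and III.C prove result (1). Secs.III.D, III.E and III.F prove results (2), (3) and (4). Sec.IV lists the questions that remain open.

## II. THE SU(N) EUCLIDEAN YANG-MILLS THEORY

### A. The Euclidean action and self-duality

We absorb the coupling $g$ into an anti-Hermitian gauge field $A$, with $F=dA+A\wedge A$ and

$$L_E=-\frac1{2g^2}\,\mathrm{tr}\,F_{\mu\nu}F_{\mu\nu}=\frac12\left(\mathbf E^2+\mathbf B^2\right).\tag{2.1}$$

Let $w=x_1+ix_2=re^{i\phi}$ and $z=x_3+ix_4$. The condition $\mathbf E=-\mathbf B$ reads

$$F_{wz}=F_{\bar w\bar z}=0,\qquad F_{w\bar w}+F_{z\bar z}=0.\tag{2.2}$$

We call it self-duality, since a reflection of $x_4$ reverses the sign. Together with the Bianchi identity, it implies the equations of motion $D_\mu F_{\mu\nu}=0$.

### B. Yang's equation

Write $\partial=dw\,\partial_w+dz\,\partial_z$. A positive Hermitian matrix $h(x)$ defines the two potentials

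$$h^{-1}\partial h\qquad\text{and}\qquad h^{-1/2}\partial h^{1/2}-(\bar\partial h^{1/2})h^{-1/2}.\tag{2.3}$$

They are related by the change of frame $h^{-1/2}$, and the second is anti-Hermitian. They are self-dual exactly when $h$ satisfies Yang's equation [14],

$$\nabla^2h=4\left(\partial_{\bar w}h\,h^{-1}\partial_wh+\partial_{\bar z}h\,h^{-1}\partial_zh\right).\tag{2.4}$$

### C. The absence of smooth translation-invariant sheets

Suppose that a smooth solution is independent of $x_3$ and $x_4$, has bounded $A_3$ and $A_4$, and has finite action per unit area. With $|A_3|^2=-\mathrm{tr}A_3^2$, the equations of motion give

$$\tfrac12(\partial_1^2+\partial_2^2)|A_3|^2=|D_1A_3|^2+|D_2A_3|^2+|[A_3,A_4]|^2,\tag{2.5}$$

and the same holds with $3\leftrightarrow4$. A bounded subharmonic function on the plane is constant. Hence all components of $F$ other than $F_{12}$ vanish.

The remaining equations make $F_{12}$ covariantly constant, and finiteness of the action then gives $F=0$. The ansätze of [1], with the boundary conditions used there, therefore contain no smooth flux sheet.

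## III. THE GAUGE FIELD CONFIGURATIONS WITH SMOOTH FLUX SHEETS

### A. The gauge field configuration

#### 1. The formula

Color indices $a,c$ are taken modulo $N$. We set

$$\alpha=\frac qN,\qquad m_3=\frac{2\pi}{NL_3},\qquad m_4=\frac{2\pi}{NL_4},$$
$$\beta_a=m_3x_3+(2a-1)\pi\alpha,\qquad \gamma=m_4x_4+\pi\alpha.\tag{3.1}$$

Place a *site* $j\in\mathbb Z$ at $r=0$, $x_3=jL_3$. The site has *type* $a$ if $j\equiv-qa\pmod N$. For $r>0$, define

$$k_j=x_3-jL_3,\qquad \rho_j=\sqrt{r^2+k_j^2},\qquad \zeta_j^\pm=k_j\pm\rho_j,\tag{3.2}$$

$$\chi_a(\zeta)=\lim_{n\to\infty}\prod_{\substack{j\text{ of type }a\\|j|\le n}}\frac{\zeta_j^+-\zeta}{\zeta_{j+q}^+-\zeta}\sqrt{\frac{\zeta_{j+q}^+}{\zeta_j^+}},\tag{3.3}$$

$$\Phi_a=\frac4\pi\sum_{n\ge1}\frac{\sin n\pi\alpha}{n}\,K_0(nm_3r)\cos n\beta_a,\tag{3.4}$$

where $K_0$ is the modified Bessel function.

A site $j$ of type $a$ provides two *steps* $\ell$ between colors. The step $(j,+)$ goes from $a$ to $a+1$, and the step $(j,-)$ goes from $a+1$ to $a$. For $\ell=(j,\pm)$, put $\zeta_\ell=\zeta_j^\pm$, $\rho_\ell=\rho_j$ and

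$$\omega_\ell=\frac{2\sin\pi\alpha}{m_3\rho_j}\,\frac{\chi_a(\zeta_j^-)}{\chi_{a+1}(\zeta_j^-)}\,e^{-m_4\rho_j\pm i\gamma}.\tag{3.5}$$

A *path* is a sequence of steps in which each step starts where the previous one ends. Summing over paths from $a$ to $c$, we define

$$M_{ac}=\delta_{ac}+\sum_{n\ge1}(-1)^n\sum_{\ell_1\cdots\ell_n:\,a\to c}\omega_{\ell_1}\cdots\omega_{\ell_n}\prod_{i=1}^{n-1}\frac{\zeta_{\ell_i}}{\zeta_{\ell_i}-\zeta_{\ell_{i+1}}},\tag{3.6}$$

$$J_{ac}=e^{-\Phi_a/2}M_{ac}\,e^{-\Phi_c/2}.\tag{3.7}$$

We will show that the $n$-th term of Eq.(3.6) is at most $C(x)\exp(-nm_4\min_j\rho_j)$, where $C(x)$ is locally bounded for $r>0$. We will also show that $J$ is positive Hermitian with $\det J=1$.

Let $\Theta$ be the traceless diagonal matrix with $N-q$ entries $\alpha$ and $q$ entries $\alpha-1$. The gauge field is

$$A=e^{-i\phi\Theta}\left[J^{-1/2}\partial J^{1/2}-(\bar\partial J^{1/2})J^{-1/2}\right]e^{i\phi\Theta}+i\Theta\,d\phi.\tag{3.8}$$

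It is single-valued because the eigenvalues of $\Theta$ differ by integers.

#### 2. The twisted periodicity

A shift of $x_3$ by $L_3$ replaces $j$ by $j-1$ and so raises every type by $p$. A shift of $x_4$ by $L_4$ raises $\gamma$ by $2\pi/N$. With $(P_3)_{ac}=\delta_{a+p,c}$ and $(P_4)_{ac}=e^{-2\pi ia/N}\delta_{ac}$, we thus have

$$J(x+L_\mu\hat\mu)=P_\mu J(x)P_\mu^{-1}\quad(\mu=3,4),\qquad P_3P_4=e^{-2\pi ip/N}P_4P_3.\tag{3.9}$$

These are 't Hooft's boundary conditions.

#### 3. Properties of the functions in the formula

Define

$$k(\zeta)=\frac12\Bigl(\zeta-\frac{r^2}\zeta\Bigr),\qquad \varepsilon(\zeta)=\frac12\Bigl(\zeta+\frac{r^2}\zeta\Bigr),\qquad Q_a(\zeta)=1-e^{im_3(k-x_3)-2\pi ia\alpha}.\tag{3.10}$$

At $\zeta_j^\pm$, we have $k=k_j$ and $\varepsilon=\pm\rho_j$. The zeros of $Q_a$ form the set $Z_a$ of all $\zeta_j^\pm$ with $j$ of type $a$.

For $j\to\mp\infty$, the factors in Eq.(3.3) are $1\pm q/(2|j|)+O(j^{-2})$. The symmetric product therefore converges to a meromorphic function of $\zeta\neq0$.

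Let $S_a(k)$ be the indicator function of the union of the intervals $(k_{j+q},k_j)$ with $j$ of type $a$. It is periodic with mean $\alpha$:

$$S_a(k)-\alpha=\sum_{n\ge1}\frac{2\sin n\pi\alpha}{n\pi}\cos n(m_3k-\beta_a).$$

For real $k$, put $\rho=\sqrt{r^2+k^2}$ and $T=(k+\rho+\zeta)/(k+\rho-\zeta)$. The logarithm of a factor in Eq.(3.3) is $\frac12\int T\,dk/\rho$ over the corresponding interval. Integrating the mean value separately gives

$$\chi_a(\zeta)=(-\zeta/r)^{-\alpha}e^{\eta_a(\zeta)},\qquad \eta_a(\zeta)=\frac12\int_{-\infty}^\infty(S_a-\alpha)\,T\,\frac{dk}\rho.\tag{3.11}$$

For $\mathrm{Re}\,\zeta\le0$, we have $|T|\le1$ and $|\partial_k(T/\rho)|\le2/\rho^2$. Since $S_a-\alpha$ has a bounded primitive, one integration by parts makes the integral absolutely convergent, uniformly in $\zeta$. It also justifies inserting the Fourier series term by term. Thus $\eta_a$ is bounded in this half-plane, and dominated convergence gives

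$$\eta_a\to\Phi_a/2\quad(\zeta\to0),\qquad \eta_a\to-\Phi_a/2\quad(\zeta\to\infty).\tag{3.12}$$

Next, $(\zeta_j^+-\zeta)(\zeta_j^++r^2/\zeta)=2\zeta_j^+[k_j-k(\zeta)]$. Euler's product for the sine then gives $\chi_a(\zeta)\chi_a(-r^2/\zeta)=e^{i\pi\alpha}Q_a/Q_{a-1}$. We can therefore define

$$G_a(\zeta)=\frac{\chi_a(\zeta)}{Q_a(\zeta)}=\frac{e^{i\pi\alpha}}{\chi_a(-r^2/\zeta)\,Q_{a-1}(\zeta)}.\tag{3.13}$$

The first form controls $G_a$ in the left half-plane, and the second controls it in the right half-plane. The poles of $G_a$ are the negative points of $Z_a$ and the positive points of $Z_{a-1}$. These are the $\zeta_\ell$ of the steps that end at $a$.

Finally, if $\ell'$ can follow $\ell$ in a path, then

$$\left|\frac{\zeta_\ell}{\zeta_\ell-\zeta_{\ell'}}\right|\le2+\frac{\min(\rho_\ell,\rho_{\ell'})}{L_3}.\tag{3.14}$$

If $\zeta_\ell$ and $\zeta_{\ell'}$ have opposite signs, the left side is at most 1. If they have the same sign, the two sites differ. Then $\delta=|\log(\zeta_{\ell'}/\zeta_\ell)|=|\int dk/\rho|$ is at least $L_3/[L_3+\min(\rho_\ell,\rho_{\ell'})]$, and the left side is at most $1+1/\delta$. In particular, the sum over paths of any fixed length converges absolutely.

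### B. The smooth self-dual field defined by the dual torus

In this section, we define a smooth solution by the Nahm transform. We include a short direct treatment of the flux singularities, so that no regularization is needed. In Sec.III.C, we will identify this solution with Eq.(3.8).

#### 1. The Weyl equation

The dual torus has the coordinate $y=s+it$, where $0\le s\le m_3$ and $t$ is taken modulo $Nm_4$. Functions on it obey the gluing rule

$$f(s+m_3,t)=e^{2\pi ia\alpha}f(s,t)\qquad\text{in strip }a:\quad am_4<t<(a+1)m_4.\tag{3.15}$$

This defines a flat Hermitian line bundle with an Aharonov-Bohm flux at each point $y_a=iam_4$. Around $y_a$, a section has the monodromy of $(y-y_a)^{-\alpha}$. We use principal branches for $s>0$.

Let $\Pi=-2i\partial_{\bar y}+z$ and $\bar\Pi=-2i\partial_y+\bar z$. Let $\mathcal E_x$ be the space of square-integrable pairs $\psi=(u,v)$ that satisfy

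$$\Pi u=wv,\qquad \bar\Pi v=-\bar wu\tag{3.16}$$

away from the fluxes.

#### 2. Smoothness and self-duality

Let $\mathcal W$ be the space of sections $f$ for which $f$ and $\nabla f$ are square-integrable. The angular momenta around a flux lie in $\mathbb Z-\alpha$. On a small disc, we therefore have the Hardy inequality [15]

$$\int|\nabla f|^2\ge\min(\alpha,1-\alpha)^2\int\frac{|f|^2}{|y-y_a|^2}.$$

It follows that smooth sections vanishing near the fluxes are dense in $\mathcal W$, and that $\mathcal W$ embeds compactly in $L^2$. We may thus integrate by parts in $\mathcal W$, which gives

$$\|\Pi f\|^2=\|\bar\Pi f\|^2=\|(-i\partial_s+x_3)f\|^2+\|(-i\partial_t+x_4)f\|^2.$$

This form vanishes only on covariantly constant sections, and the monodromy excludes nonzero ones. By compactness, $H_x=\bar\Pi\Pi+r^2$ is an isomorphism from $\mathcal W$ to its dual for every $x$, including those with $r=0$.

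Consider the following operator from $\mathcal W^2$ to $(L^2)^2$:

$$\Delta_x=\begin{pmatrix}w&\bar\Pi\\ \Pi&-\bar w\end{pmatrix},\qquad \Delta_x^\dagger\Delta_x=H_x\otimes1_2.\tag{3.17}$$

The orthogonal complement of its range is $\mathcal E_x$. The projector onto $\mathcal E_x$ is $\mathcal P=1-\Delta H^{-1}\Delta^\dagger$, which is smooth on all of $\mathbb R^4$ and hence has constant rank. The connection $\mathcal Pd$ is therefore smooth everywhere. Its curvature is

$$F=\mathcal P\,d\Delta\wedge H^{-1}d\Delta^\dagger\,\mathcal P.\tag{3.18}$$

The entries of $d\Delta\wedge d\Delta^\dagger$ are multiples of $dw\wedge d\bar w-dz\wedge d\bar z$, $dw\wedge d\bar z$ and $dz\wedge d\bar w$. Hence $F$ satisfies Eq.(2.2).

#### 3. Yang's matrix

Let $r>0$ and use polar coordinates $(\varrho,\theta)$ around $y_a$. Apart from the factor $e^{-i(x_3s+x_4t)}$, the function $u$ solves $\nabla^2u=r^2u$. It is therefore a series in $I_{|n-\alpha|}(r\varrho)e^{i(n-\alpha)\theta}$ and $K_{|n-\alpha|}(r\varrho)e^{i(n-\alpha)\theta}$.

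Square integrability of $u$ allows $K$ terms only for $n=0,1$. Square integrability of $v=\Pi u/w$ excludes $n=1$. Consequently,

$$u=U_a(y-y_a)^{-\alpha}+o(1),\qquad v=V_a(\bar y-\bar y_a)^{\alpha-1}+o(1),\tag{3.19}$$

and the remainder in $u$ belongs locally to $\mathcal W$. Both $U_a$ and $V_a$ are determined by the two Bessel coefficients with $n=0$. They are thus continuous under local $L^2$ convergence of solutions.

For two solutions, Eq.(3.16) gives $\bar u'u+\bar v'v=(2i/\bar w)\,\partial_y(\bar u'v)$. Integrating outside small discs around the fluxes, we obtain

$$\langle\psi',\psi\rangle=-\frac{2\pi i}{\bar w}\sum_a\bar U'_aV_a.\tag{3.20}$$

A solution is therefore determined by its $N$ coefficients $U_a$.

Conversely, let $u_c^0$ be $(y-y_c)^{-\alpha}$ times a fixed cutoff function. Since $\Pi u_c^0\in L^2$, we can define

$$u_c=u_c^0-H_x^{-1}(\bar\Pi\Pi+r^2)u_c^0,\qquad \psi_c=(u_c,\Pi u_c/w).\tag{3.21}$$

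This is a solution with $U_a=\delta_{ac}$. Hence $\mathcal E_x$ has dimension $N$.

Let a dot denote $\partial_{\bar z}$ or $\partial_{\bar w}$. Then $\dot u_c\in\mathcal W$ and $\dot\psi_c=\Delta_x(\dot u_c/w,0)$, which is orthogonal to $\mathcal E_x$. In the frame $\psi_c$, the connection is therefore $h^{-1}\partial h$, where $h_{ac}=\langle\psi_a,\psi_c\rangle$. By Eq.(3.20), it remains to compute the $V_a$ in terms of the $U_a$.

### C. The solution of the Weyl equation

#### 1. The solution near one flux

Eq.(3.16) has the plane wave solutions

$$\mathbf e_\zeta(s,t)=(1,\zeta/w)\exp\{i[k(\zeta)-x_3]s+[\varepsilon(\zeta)-ix_4]t\}.\tag{3.22}$$

Such a wave obeys the gluing rule of strip $a$ exactly when $\zeta\in Z_a$. We call a wave *outgoing* from the line $t=am_4$ if it decays away from that line, and *incoming* otherwise. The outgoing waves correspond to the steps that end at $a$, and the incoming waves to the steps that start at $a$.

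Choose constants $b_a$ and $d_\ell$, with only finitely many $d_\ell$ nonzero for the moment. Put

$$R_a(\zeta)=b_a+\sum_{\ell\text{ from }a}d_\ell\,\frac{\zeta}{\zeta-\zeta_\ell}.\tag{3.23}$$

For $0<s<m_3$ and $\tau=t-am_4$, define

$$\Psi_a=\int_{-i\infty}^{i\infty}\frac{d\zeta}{2\pi i\zeta}\,G_aR_a\,\mathbf e_\zeta(s,\tau)+\sum_{\ell\text{ from }a}\mathrm{sgn}(\zeta_\ell)\,d_\ell\,G_a(\zeta_\ell)\,\mathbf e_{\zeta_\ell}(s,\tau).\tag{3.24}$$

As long as $k$ keeps a fixed distance from the zeros of $Q_a$, we have

$$|e^{iks}/Q_a|\le C\exp[-\min(s,m_3-s)\,|\mathrm{Im}\,k|].$$

The integral therefore converges exponentially at $\zeta=0$ and at $\zeta=\infty$. Thus $\Psi_a$ is a smooth solution for $0<s<m_3$, also across $\tau=0$.

For $\tau>0$, we close the contour in the left half-plane by a large and a small semicircle, each passing midway between poles in the variable $k$. On these arcs,

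$$\mathrm{Re}\,\varepsilon+i\,\mathrm{Im}\,k=\tfrac12\left(|\zeta|+r^2/|\zeta|\right)e^{i\arg\zeta},$$

while $\chi_a$ grows at most like a power. Their contributions therefore vanish in the limit. For $\tau<0$, we close the contour to the right and use the second form of Eq.(3.13). The result is

$$\Psi_a=\sum_{Z_a}\mathrm{Res}\,\frac{G_aR_a\mathbf e_\zeta}{\zeta}\quad(\tau>0),\qquad \Psi_a=-\sum_{Z_{a-1}}\mathrm{Res}\,\frac{G_aR_a\mathbf e_\zeta}{\zeta}\quad(\tau<0).\tag{3.25}$$

Hence $\Psi_a$ obeys the gluing rule in both adjacent strips.

For a site $j$ of type $a$, Eq.(3.13) and $dk/d\zeta=\varepsilon/\zeta$ give

$$G_a(\zeta_j^+)=\frac{i}{2\sin\pi\alpha\;\chi_a(\zeta_j^-)},\qquad \mathop{\rm Res}_{\zeta_j^+}\frac{G_{a+1}}\zeta=\frac{ie^{i\pi\alpha}}{m_3\rho_j\,\chi_{a+1}(\zeta_j^-)},$$

$$G_{a+1}(\zeta_j^-)=\frac{e^{i\pi\alpha}\chi_{a+1}(\zeta_j^-)}{2i\sin\pi\alpha},\qquad \mathop{\rm Res}_{\zeta_j^-}\frac{G_a}\zeta=-\frac{i\chi_a(\zeta_j^-)}{m_3\rho_j}.\tag{3.26}$$

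The outgoing amplitudes are thus bounded by $C|R_a(\zeta_\ell)|\,|\zeta_\ell|^{-\alpha}/\rho_\ell$. The outgoing waves are mutually orthogonal, and each has squared norm $m_3|\zeta_\ell|/r^2$ on its half-cylinder. Since $|\zeta_\ell|^{\pm1}\le C\rho_\ell$ and $|1-2\alpha|<1$, the sum $\sum_\ell|\zeta_\ell|^{1-2\alpha}\rho_\ell^{-2}$ converges.

Therefore $\Psi_a$ is square-integrable near the flux. By Eq.(3.14), the norm of its outgoing part is at most $C[\,|b_a|+\sum_\ell(2+\rho_\ell/L_3)|d_\ell|\,]$.

To find $U_a$ and $V_a$, we set $\tau=0$ and let $s\to0^+$ in Eq.(3.24). Only the half-axis $\zeta=i\mu$ with $\mu>0$ gives an unbounded contribution. On it, $e^{iks}=e^{-s(\mu+r^2/\mu)/2}$, and $Q_a\to1$ at both ends. We rescale $\mu\to s\mu$ in $u$ and $\mu\to\mu/s$ in $v$. Eqs.(3.11) and (3.12) and dominated convergence then give

$$U_a=\frac{e^{i\pi\alpha/2}}{2\pi i}\,\Gamma(\alpha)\Bigl(\frac2r\Bigr)^{\alpha}e^{\Phi_a/2}R_a(0),$$

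$$V_a=\frac{e^{i\pi\alpha/2}}{2\pi i}\,\frac{2i}{w}\,\Gamma(1-\alpha)\Bigl(\frac r2\Bigr)^{\alpha}e^{-\Phi_a/2}R_a(\infty).\tag{3.27}$$

#### 2. The matching between neighboring fluxes

The functions $\Psi_a$ and $\Psi_{a+1}$ must agree in strip $a$. By Eq.(3.25), this requires

$$\mathrm{Res}\,\frac{G_aR_a}\zeta=-e^{-(\varepsilon-ix_4)m_4}\,\mathrm{Res}\,\frac{G_{a+1}R_{a+1}}\zeta$$

at each point of $Z_a$.

Let $a_\ell$ and $c_\ell$ denote the start and the end of the step $\ell$. Inserting Eq.(3.26), we find for both signs of $\zeta_\ell$ that the condition is $d_\ell=-\omega_\ell R_{c_\ell}(\zeta_\ell)$, with $\omega_\ell$ given by Eq.(3.5). Explicitly,

$$d_\ell+(\mathcal Kd)_\ell=-\omega_\ell b_{c_\ell},\qquad (\mathcal Kd)_\ell=\omega_\ell\sum_{\ell'\text{ from }c_\ell}\frac{\zeta_\ell}{\zeta_\ell-\zeta_{\ell'}}\,d_{\ell'}.\tag{3.28}$$

#### 3. The convergence of the series

Introduce the weights $\nu_\ell=\rho_\ell|G_{a_\ell}(\zeta_\ell)|^2$ and the norm $\|d\|^2=\sum_\ell\nu_\ell|d_\ell|^2$. By Eqs.(3.11) and (3.26), $\nu_\ell$ and $1/\nu_\ell$ grow at most like powers of $\rho_\ell$. The key estimate is

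$$\sum_\ell\nu_\ell\,e^{2m_4\rho_\ell}\,|(\mathcal Kd)_\ell|^2\le\|d\|^2.\tag{3.29}$$

To prove it, take all $b_a=0$ and any finitely supported $d$, without imposing Eq.(3.28). Then $U_a=0$ by Eq.(3.27), so that the component $u$ of $\Psi_a$ belongs to $\mathcal W$ near the flux. Green's identity on the band $|\tau|<\delta$ thus has no boundary term at the flux:

$$\Bigl[\mathrm{Re}\int\bar u\,\partial_tu\,ds\Bigr]_{\tau=-\delta}^{\tau=\delta}=\int_{|\tau|<\delta}\left(|(\partial_s+ix_3)u|^2+|(\partial_t+ix_4)u|^2+r^2|u|^2\right)\ge0.$$

We insert Eq.(3.25) on the left. Waves from different sites are orthogonal in $s$, and the cross term between $\zeta_j^+$ and $\zeta_j^-$ is purely imaginary. Denoting the wave amplitudes by $f_\ell$, we obtain

$$\sum_{\rm outgoing}\rho_\ell|f_\ell|^2e^{-2\rho_\ell\delta}\le\sum_{\rm incoming}\rho_\ell|f_\ell|^2e^{2\rho_\ell\delta}.$$

An incoming amplitude has modulus $|G_{a_\ell}(\zeta_\ell)d_\ell|$. By Eqs.(3.5) and (3.26), an outgoing amplitude has modulus $e^{m_4\rho_\ell}|G_{a_\ell}(\zeta_\ell)(\mathcal Kd)_\ell|$. Letting $\delta\to0$ and summing over $a$ proves Eq.(3.29). It extends by continuity to every $d$ of finite norm.

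Eq.(3.29) implies $\|\mathcal K\|\le\exp(-m_4\min_j\rho_j)<1$. Hence Eq.(3.28) is solved by

$$d=\sum_{n\ge1}(-1)^n\mathcal K^{n-1}(\omega b),\qquad(\omega b)_\ell=\omega_\ell b_{c_\ell}.$$

Eqs.(3.28) and (3.29) also show that $|d_\ell|$ is at most $e^{-m_4\rho_\ell}$ times a polynomial in $\rho_\ell$. The finite truncations of $\Psi_a$ therefore converge in $L^2$ on each band $|\tau|\le m'$ with $m'<m_4$. The limits agree on the overlaps and form one element of $\mathcal E_x$. By the continuity noted after Eq.(3.19), this element satisfies Eq.(3.27).

We now have $R_a(0)=b_a$ and

$$R_a(\infty)=b_a+\sum_{\ell\text{ from }a}d_\ell=\sum_cM_{ac}b_c,$$

where $M$ is the series in Eq.(3.6). The Cauchy-Schwarz inequality and Eq.(3.29) give $\sum_\ell|(\mathcal Kd)_\ell|\le C(x)\|d\|$. This proves the bound on the $n$-th term stated in Sec.III.A.

Combining Eqs.(3.20) and (3.27), we arrive at

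$$h=\pi\,\frac{\Gamma(1-\alpha)}{\Gamma(\alpha)}\Bigl(\frac r2\Bigr)^{2\alpha-2}J.\tag{3.30}$$

Thus $J$ is positive Hermitian. It satisfies Eq.(2.4), because $\log r$ is harmonic.

In the second potential of Eq.(2.3), the scalar factor in Eq.(3.30) contributes $i(\alpha-1)d\phi$. The single-valued gauge transformation $e^{i\phi(\Theta+1-\alpha)}$ then turns that potential into Eq.(3.8). Hence Eq.(3.8) is the smooth self-dual field of Sec.III.B, and its singularity at $r=0$ is a gauge artifact. We verify that it is traceless in Sec.III.D.

### D. The squeezing of the chromo-electric and chromo-magnetic fields

Let $\zeta=-re^{\theta_0}$ be negative and substitute $k=r\sinh\theta$ in Eq.(3.11), so that $T=\tanh\frac12(\theta-\theta_0)$. In each Fourier term, we shift $\theta$ by $\pm i\pi/2$. No pole is crossed, and $|T|=1$ on the new contour. This gives the uniform bound

$$|\eta_a(\zeta)|\le\frac2\pi\sum_{n\ge1}\frac{K_0(nm_3r)}n.\tag{3.31}$$

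For large $r$, the ratio $\chi_a/\chi_{a+1}$ in Eq.(3.5) is therefore $1+O(e^{-m_3r})$. Poisson summation gives

$$\sum_{j\text{ of type }a}\frac{e^{-m_4\rho_j}}{\rho_j}=\frac{m_3}\pi\sum_{n\in\mathbb Z}K_0\Bigl(r\sqrt{m_4^2+n^2m_3^2}\Bigr)e^{in(m_3x_3+2\pi a\alpha)}.\tag{3.32}$$

By Eq.(3.14), all paths of two or more steps together contribute at most a power of $r$ times $e^{-2m_4r}$. With $1/\lambda=\min(m_3,m_4)$, we conclude that

$$J=1+X+O(e^{-\sqrt2\,r/\lambda}),$$

$$X_{ac}=-\frac{2\sin\pi\alpha}\pi\Bigl[2K_0(m_3r)\cos\beta_a\,\delta_{ac}+K_0(m_4r)\bigl(e^{i\gamma}\delta_{a+1,c}+e^{-i\gamma}\delta_{a-1,c}\bigr)\Bigr].\tag{3.33}$$

The same error bound holds for all derivatives. To see this, take a unit ball far from the sheet. Let $\delta=\sup|J-1|$ on it, and let $\Lambda$ be the supremum of $|\nabla J|$ times the distance to the boundary. The interior gradient estimate for Poisson's equation [16], applied to Eq.(2.4) on balls of radius $\kappa/2$ times that distance, gives

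$$\Lambda\le C\delta/\kappa+C\kappa\Lambda^2\qquad(0<\kappa\le1).$$

Choosing $\kappa=\min\{1,1/(2C\Lambda)\}$ yields $\Lambda\le2C\delta$ once $\delta<1/(4C^2)$. The higher interior estimates [16] then make every derivative of $J$ of order $\delta$. Since $X$ is harmonic, $\nabla^2(J-1-X)$ and its derivatives are $O(\delta^2)$. One more application of the interior estimates proves the claim.

In particular, $F$ decays exponentially. The two-form $\mathrm{tr}F$ is closed and self-dual, so that its components are harmonic on $\mathbb R^4$. They are periodic along the sheet and decay away from it, and hence vanish. Then $\log\det J$ is a radial harmonic function of $w$ that tends to zero, which gives $\det J=1$. This completes the proof of result (1).

To leading order, $F=\bar\partial\partial X$, so that

$$L_E\simeq\frac4{g^2}\sum_{i,j\in\{w,z\}}\mathrm{tr}\,(\partial_i\partial_{\bar j}X)^\dagger(\partial_i\partial_{\bar j}X).$$

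The diagonal part of $X$ contributes

$$\frac{8m_3^4\sin^2\pi\alpha}{\pi^2g^2}\sum_a\left[K_0^2(m_3r)\cos^2\beta_a+K_1^2(m_3r)\sin^2\beta_a\right].$$

After we diagonalize the cyclic shift, the off-diagonal part gives the same expression with $m_3\to m_4$ and $\beta_a\to\gamma+2\pi a/N$. The cross terms have zero trace. Using $K_{0,1}^2(x)=(\pi/2x)e^{-2x}[1+O(1/x)]$, we obtain Eq.(1.1).

Two checks are available. First, the two terms of Eq.(3.33) have the same coefficient, although one comes from $\Phi_a$ and the other from the sum over paths. This is what we expect from exchanging the two periods. Second, if we drop all paths, the field becomes diagonal, with

$$(A_4)_{aa}=-\frac i2\,\partial_3\Phi_a=-\frac i2\sum_{j\text{ of type }a}\Bigl(\frac1{\rho_j}-\frac1{\rho_{j+q}}\Bigr).$$

Up to conventions, this is the Abelian monopole chain of [8,9], with a monopole at each site. Eq.(3.6) supplies all of its non-Abelian corrections.

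### E. The Wilson loop

In the frame of Eq.(3.21), $u_c$ is independent of $\phi$ and $v_c$ is proportional to $e^{-i\phi}$. All cylindrical components of the potential are then independent of $\phi$, and

$$A_\phi=\frac i2\,rh^{-1}\partial_rh=-iY,\qquad Y=\mathcal P\begin{pmatrix}0&0\\0&1\end{pmatrix}\mathcal P.\tag{3.34}$$

The holonomy around a circle of radius $r$ at fixed $x_3$ and $x_4$ is thus $e^{-2\pi A_\phi}$, with no path ordering. By Eq.(3.30), its normalized trace is

$$W(r)=e^{-2\pi iq/N}\,\frac1N\,\mathrm{tr}\exp\left(-i\pi rJ^{-1}\partial_rJ\right).\tag{3.35}$$

The exponent is traceless because $\det J=1$. Eq.(3.33) then gives

$$W(r)=e^{-2\pi iq/N}\left[1+O(re^{-2r/\lambda})\right].$$

The shape of the loop is not important. Consider any loop that winds once around the sheet and stays at a distance of at least $r$ from it. By Eqs.(3.8) and (3.33), its holonomy differs from $e^{-2\pi i\Theta}=e^{-2\pi iq/N}1$ by at most $Ce^{-r/\lambda}$ times its length, for large $r$.

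### F. The Euclidean action for the gauge field configuration

We use the rotational symmetry to reduce the action to a boundary term, as in Atiyah's treatment of hyperbolic monopoles [17]. Eq.(3.34) gives $F=F'-iDY\wedge d\phi$, where $F'$ is the curvature on a half-space of constant $\phi$. By the Bianchi identity,

$$\mathrm{tr}\,F\wedge F=-2i\,d\,\mathrm{tr}(YF')\wedge d\phi.$$

We integrate over the transverse plane and over a torus $\mathcal T$ with periods $NL_3$ and $L_4$. The operator $Y$ is smooth and bounded on $\mathbb R^4$, and $F$ decays. Only the boundary at $r=0$ therefore contributes:

$$S_E=\frac1{g^2}\left|\int\mathrm{tr}\,F\wedge F\right|=\frac{4\pi}{g^2}\left|\int_{\mathcal T,\ r=0}\mathrm{tr}(YF)\right|.\tag{3.36}$$

At $w=0$, the two equations in Eq.(3.16) decouple. The space $\mathcal E_x$ splits into a part with $v=0$ and a part with $u=0$. The connection along $\mathcal T$ preserves this splitting, and $Y$ projects onto the second part. Since $\mathrm{tr}F=0$, the last integral in Eq.(3.36) has modulus $2\pi|c_1|$, where $c_1$ is the degree of the bundle of square-integrable solutions of $\Pi u=0$.

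These solutions are the holomorphic sections of $\mathcal L\otimes\mathcal L_z$. Here $\mathcal L$ has the local generator $(y-y_a)^{-\alpha}$ at each flux, so that its degree is $N\alpha=q$. The flat bundle $\mathcal L_z$ runs once through all line bundles of degree zero as $z$ runs through $\mathcal T$.

We now use a standard property of the Fourier-Mukai transform [18]: for a line bundle $\mathcal L$ of degree $q>0$ on an elliptic curve, the spaces $H^0(\mathcal L\otimes\mathcal L_z)$ form a vector bundle of rank $q$ and degree $-1$ over the dual curve. Hence $|c_1|=1$ and $S_E=8\pi^2/g^2$ on $\mathcal T$.

By Eq.(3.9), each of the $N$ cells of area $L_3L_4$ carries the action $8\pi^2/(g^2N)$ and a topological charge of magnitude $1/N$. This proves Eq.(1.2). For equal periods, $\sigma=2N/(g\lambda)^2$, so that the action per unit area of a thick sheet is arbitrarily small.

Finally, $L_E=\frac12(\mathbf E+\mathbf B)^2-\mathbf E\cdot\mathbf B$. A compactly supported deformation does not change the integral of the last term, and the first term vanishes on our solution. No such deformation can lower the action, either on $\mathbb R^4$ or with the twisted boundary conditions.

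## IV. Conclusions and outlook

We have obtained smooth center-vortex flux sheets of the SU(N) Euclidean Yang-Mills theory in explicit form, for every $N$, every twist coprime to $N$ and every pair of periods. Unlike the sheets of [1], they have a regular core, a finite action per unit area and a proven center holonomy. The series in Eq.(3.6) describes them at every point off the central plane, including the non-Abelian cores and the case of equal periods, which lie outside the far-field analysis of [8,9].

Our results are classical and do not prove an area law. Three questions remain open.

(1) We have not shown that the solution is unique up to translations and gauge transformations. Its identification with the numerical solutions of [3] rests on their common boundary conditions, charge and action.

(2) The properties that we have proved are gauge invariant, but Eq.(3.8) is not in the Landau gauge. We make no claim about the position of these sheets relative to the Gribov horizon, a question raised for flux sheets in [1] and for center vortices in [19].

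(3) The weight of a vortex in the semiclassical theory of [4] depends on the fluctuation determinant around it. The explicit background given here is a starting point for computing that determinant.
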